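\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{mathtools}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\crefname{claim}{Claim}{Claims}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\R}{\mathbb{R}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Supersets without large holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite planar set in general position can be extended to one with no empty convex heptagon. This was
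conjectured by Conlon and Lim, and is best possible. In $\R^d$ we construct a superset whose empty convex polytopes have
$O(4^d d\log d)$ vertices, improving the previous bound of $d^{O(d^3)}$. Exponential growth cannot be avoided.
\end{abstract}

\section{Introduction}
\paragraph{Holes.}
A finite set $P\subset\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent.
A subset of $P$ is a \emph{hole} if it is the vertex set of a convex polytope containing no other point of~$P$.
Write $h(d)$ for the largest number such that all sufficiently large sets in general position in $\R^d$ have a hole
with $h(d)$ points.

The study of holes began with a question of Erd\H{o}s \cite{erdos}. The construction of Horton \cite{horton} and the
empty hexagon theorem of Gerken \cite{gerken} and Nicol\'as \cite{nicolas} show that $h(2)=6$. Valtr \cite{valtr} proved
$2d+1\leq h(d)\leq d^{d+o(d)}$, and Bukh, Chao and Holzman \cite{bch} lowered the upper bound to $O(4^d d\log d)$.
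That bound grew out of the work of Bukh and Chao \cite{boxes} on the \emph{dispersion} $m(P)$, the volume of the largest
axis-parallel box in $[0,1]^d$ that avoids $P$. Its main ingredient is a variant \cite{almostnets} of their
low-dispersion sets.

The hole-free sets in these papers have a very special shape. Conlon and Lim \cite{conlon_lim} asked whether the large
holes of an \emph{arbitrary} set can be destroyed by adding points. The difficulty is that the added points create holes of
their own. Let $H(d)$ be the least number such that every finite set in general position in $\R^d$ is contained in a
finite set in general position with no hole of more than $H(d)$ points. Since we may enlarge the given set first,
$H(d)\geq h(d)$, and nothing changes if we ask for arbitrarily large supersets.

Conlon and Lim proved that $H(d)\leq d^{O(d^3)}$ and $H(2)\leq 8$. They suspected that $H(2)=6$, and left this as an open
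problem. We confirm it, and we show that $H(d)$ grows exponentially.

\begin{theorem}\label{thm:plane}
Every finite set in general position in $\R^2$ is contained in a finite set in general position that has no hole with
$7$ points. Hence $H(2)=6$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For $d\geq 2$ we have $H(d)=O(4^d d\log d)$.
\end{theorem}

So the bound of \cite{bch} still holds when any finite set of points is prescribed. In particular it holds for
sets of arbitrarily small dispersion. In the other direction, a short argument shows that small dispersion forces
exponentially large holes.

\begin{theorem}\label{thm:lower}
Let $0<\veps<1/2$. If every point of $[0,1]^d$ is within distance $\veps$ of a finite set $P\subset\R^d$, then $P$ has a
hole with at least $(2-4\veps)^d$ points. Hence $H(d)\geq 2^d$.
\end{theorem}
The hypothesis holds whenever $P\subset[0,1]^d$ and $m(P)<(\veps/\sqrt d)^d$.

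All our results are about convex holes. We do not settle the conjecture of \cite{boxes} that the least dispersion of
$n$ points has order $(d\log d)/n$, nor do we improve the bounds on that quantity.

\section{Proof of the lower bound (\texorpdfstring{\Cref{thm:lower}}{Theorem 3})}
\paragraph{Averaging argument.}
We take the neighbours of a random point in the graph of Gabriel and Sokal \cite{gabriel_sokal}. For random point sets,
the degrees in this graph are known to be about $2^d$ on average \cite{devroye}. For $o\in\R^d$ put
\[
  G(o)\eqdef\{p\in P : \langle q-o,\,q-p\rangle>0\text{ for all }q\in P\setminus\{p\}\}.
\]
If some $q\in P$ were a convex combination of points $p\in G(o)\setminus\{q\}$, then the same combination of the
inequalities $\langle q-o,q-p\rangle>0$ would give $0>0$. Therefore $G(o)$ is a hole.

Let $V_p$ consist of the points $x\in[\veps,1-\veps]^d$ whose unique nearest point in $P$ is~$p$. Suppose $x\in V_p$ and
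$o=2x-p$. Then $o\in[0,1]^d$, because $\norm{x-p}\leq\veps$. Moreover,
\[
  \langle q-o,\,q-p\rangle=\norm{q-x}^2-\norm{p-x}^2>0\qquad\text{for all }q\in P\setminus\{p\},
\]
and so $p\in G(o)$. The sets $V_p$ partition $[\veps,1-\veps]^d$ up to a null set, which gives
\[
  \int_{[0,1]^d}\abs{G(o)}\,do\geq\sum_{p\in P}\vol(2V_p-p)=2^d(1-2\veps)^d.
\]
This proves the first assertion. For small $\veps$ the right side exceeds $2^d-1$. There are finite sets in general
position that satisfy the hypothesis for such $\veps$, and all their supersets satisfy it too. Thus $H(d)\geq 2^d$.

\section{Proofs of the upper bounds (\texorpdfstring{\Cref{thm:plane,thm:upper}}{Theorems 1 and 2})}
\paragraph{Construction outline.}
Say that a set $X$ is \emph{pierced} by $P$ if the interior of $\conv X$ contains a point of~$P$. No subset of a hole is
pierced. So, if $P$ pierces all its $\ell$-element subsets, then its holes have fewer than $\ell$ points.

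Conlon and Lim start from a lattice, and so they must control the points on every lattice subspace. We instead stack thin
horizontal layers, and make each layer \emph{far denser than all the layers below it}. A simplex in the lower layers,
together with a point in a higher layer, is then pierced by any layer in between. This confines all but a few points of a
hole to two consecutive layers. The first stage below deals with the holes of that kind, by a lifting that comes from
\cite{horton,valtr,bch}. The second stage stacks the layers. We carry it out first in the plane, and then in $\R^d$.

We call the last coordinate of a point its \emph{height}. We shall often use the following remark.
Let $Y$ and $Z$ be finite sets, let $K$ be compact, and suppose that $Y\cup\{w\}$ is pierced by $Z$ for every $w\in K$.
Lying in the interior of a convex hull is an open condition. By compactness, the assumption therefore remains true after
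any sufficiently small perturbation of the points of $Y\cup Z$. We refer to this as \emph{stability}. It allows us to
finish a layer without knowing the points that will be placed above it.

\paragraph{First stage.}
A \emph{dyadic box} in $[0,1)^k$ is a product of intervals of the form $[a/2^s,(a+1)/2^s)$. A \emph{child} of a dyadic box
is obtained by replacing each of its $k$ sides by one of the two halves of that side. For $k=0$ there is a single box. It
has volume $1$ and is its own child.

\begin{definition}
A \emph{$k$-labelled set} is a finite set $R\subset\R^j$ with a map $R\to[0,1)^k$, each coordinate of which is injective.
The values of this map are the \emph{labels}. For $M\geq2$, we call $R$ \emph{$M$-closed} if the following holds for every dyadic box
$\beta$ and every child $\beta'$ of $\beta$: any $M$ points of $R$ with labels in $\beta$ are pierced by a point of $R$ with
label in~$\beta'$.
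\end{definition}

A $0$-labelled set is $M$-closed precisely when it pierces all its $M$-element subsets.

We trade a coordinate of the label for a dimension. Let $R\subset[0,1]^j$ be $(k+1)$-labelled, and let $g>0$ and
$0<\eta\leq 1/4$. For $r\in R$, let $0.y_1y_2\dots$ be the binary expansion of the last coordinate of its label (not ending in
all $1$'s). We call this number the \emph{key} of $r$, and put
\[
  z(r)\eqdef g\sum_{t\geq 1}y_t\eta^t .
\]
The \emph{lift} of $R$ is the set $\widehat R\eqdef\{(r,z(r)) : r\in R\}\subset\R^{j+1}$. Its points keep their keys, and
are labelled by the other $k$ coordinates. Note that $0\leq z(r)\leq\frac43 g\eta\leq g/3$. If the keys of $r$ and $r'$ first
differ in the $t$'th digit, and $r$ has the larger key, then
\begin{equation}\label{eq:heights}
  \tfrac12 g\eta^t\leq z(r)-z(r')\leq 2g\eta^t .
\end{equation}

The next lemma adapts the inductive step in the proof of the main geometric theorem of \cite{bch}.

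\begin{lemma}\label{lem:lift}
Suppose $R$ is $M$-closed and $\eta$ is small enough. Let $\beta\subset[0,1)^k$ be a dyadic box, let $\beta'$ be a child
of $\beta$, and let $X\subset\widehat R$ have all its labels in~$\beta$.
\begin{enumerate}
\item[(a)] If $\abs X\geq M$, and $w\in[0,1]^j\times\R$ has height at least $g$ in absolute value, then $X\cup\{w\}$ is
pierced by a point of $\widehat R$ with label in $\beta'$.
\item[(b)] If $\abs X\geq 2M-1$, then $X$ is pierced by a point of $\widehat R$ with label in $\beta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $R$ is finite, there is $\tau\in(0,1)$ such that, whenever $r\in R$ lies in the interior of the convex hull of
$R'\subset R$, we have
\begin{equation}\label{eq:weight}
  r\in \tau x+(1-\tau)\conv R'\qquad\text{for all }x\in[0,1]^j .
\end{equation}
We show that every $\eta<\tau/4$ works.

In case (a) put $Y\eqdef X$. In case (b), the first digit on which the keys of $X$ disagree splits $X$ into two non-empty parts.
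Let $Y$ be the larger part, and let $w$ be a point of the other part. In both cases $\abs Y\geq M$, and it is enough to
pierce $Y\cup\{w\}$.

Let $t$ be the first digit on which the keys of $Y$ disagree. The smallest dyadic interval $I$ containing these keys has
length $2^{1-t}$, and both halves of $I$ contain a key of~$Y$. Either $w$ is at least $\frac12g\eta^{t-1}$ higher than
every point of $\widehat R$ with key in $I$, or it is at least that much lower than every such point. In case (a) this
follows from $0\leq z\leq g/3$, and in case (b) from \eqref{eq:heights}. We assume that $w$ is higher. The other case is the
same, with the two halves of $I$ exchanged.

Let $I'$ be the upper half of $I$, so that $\beta'\times I'$ is a child of $\beta\times I$. Since $R$ is $M$-closed, there
is a point $q\in\widehat R$ with label in $\beta'$ and key in $I'$, whose projection to $\R^j$ pierces the projection
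of~$Y$. By \eqref{eq:weight}, for each $v\in Y\cup\{w\}$, the vertical line through $q$ contains a point
\[
  q_v=\tau v+(1-\tau)u,\qquad u\in\conv Y .
\]
By \eqref{eq:heights}, no point of $Y$ is more than $2g\eta^t$ lower than $q$, or more than $2g\eta^{t+1}$ higher than~$q$.
Hence $q_w$ is higher than $q$ by at least $\frac12\tau g\eta^{t-1}-2g\eta^t>0$. If $v\in Y$ has its key in
$I\setminus I'$, then $q_v$ is lower than $q$ by at least $\frac12\tau g\eta^t-2g\eta^{t+1}>0$.

So $q$ lies in the relative interior of a vertical segment contained in $\conv(Y\cup\{w\})$. A hyperplane supporting
$\conv(Y\cup\{w\})$ at $q$ would have to be vertical. This is impossible, because the projection of $q$ pierces the projection of~$Y$.
Thus $q$ pierces $Y\cup\{w\}$.
\end{proof}

\paragraph{Second stage in the plane (proof of \texorpdfstring{\Cref{thm:plane}}{Theorem 1}).}
The lifting gives Horton's sets, with any prescribed $x$-coordinates.

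\begin{claim}\label{claim:horton}
Every finite set $R\subset\R$ has a $1$-labelling that makes it $4$-closed.
\end{claim}
\begin{proof}
Write $R=\{r_0<r_1<\dotsb\}$, and give $r_n$ the label $\sum_i n_i2^{-i-1}$, where $n=\sum_i n_i2^i$ in binary. The points
with labels in a dyadic interval $\beta$ of length $2^{-s}$ are those whose indices lie in one residue class
modulo~$2^s$. Their labels alternate between the two halves of~$\beta$. Given four of these points, at least two consecutive
members of the class lie strictly between the smallest and the largest. One of the two has its label in the required half.
\end{proof}

Let $S=\{s_1,\dotsc,s_m\}$, with $m\geq2$, be the given set. After a similarity we may assume that $S\subset(0,1)^2$ and that
the heights of $s_1,\dotsc,s_m$ strictly increase. Let $\ell_i$ be the horizontal line through $s_i$, and let $3g$ be the least
distance between two of these lines. We construct layers $Q_1,\dotsc,Q_m\subset(0,1)^2$ one after another. The layer
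$Q_i$ will contain $s_i$, and will lie at distance less than $g$ from $\ell_i$. We keep
$S\cup Q_1\cup\dots\cup Q_i$ in general position, with all heights distinct.

Suppose $U\eqdef Q_1\cup\dots\cup Q_{i-1}$ has been constructed. Let $K$ be the set of points of $[0,1]^2$ that are at least $g$
above~$\ell_i$.

\begin{claim}\label{claim:row}
There is a finite set $R\subset\ell_i\cap(0,1)^2$ containing $s_i$ such that, for every $w\in K$, the set $U\cup R$ pierces
every set consisting of $w$ and
\begin{enumerate}
\item[(i)] three points of $U$, or
\item[(ii)] two points of $U$ and two points of $R$, or
\item[(iii)] one point of $U$ and three points of $R$.
\end{enumerate}
\end{claim}
\begin{proof}
Identify $\ell_i$ with $\R$. Let $Z$ be the finite set of points where $\ell_i$ meets a line through two points of~$U$. By
general position, $s_i\notin Z$. Choose $\rho,\kappa\in(0,1)$ so that every triangle with vertices in $U$ contains a disc of
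radius $\rho$, and the heights of any two points of $U$ differ by at least $\kappa/g$. Then choose $\delta>0$ so that
$2\delta<g\rho$, and any two points of $Z\cup\{s_i\}$ are more than $\delta+2\delta/\kappa$ apart. Put
\[
  F\eqdef(0,1)\setminus\bigcup_{x\in Z}(x-\delta,x+\delta).
\]
Let $R$ be a finite subset of $F$ that contains $s_i$, contains those points $x\pm\delta$ with $x\in Z$ that lie in
$(0,1)$, and comes within $\kappa\delta/3$ of every point of~$F$. Then every point of $[0,1]$ is within $2\delta$ of~$R$.

If $u<v$ are consecutive points of $R$, then either $[u,v]=[x-\delta,x+\delta]$ for some $x\in Z$, or else $[u,v]\subset F$ and
$v-u<\kappa\delta$. In both cases,
\begin{equation}\label{eq:gap}
  v-u<\kappa\dist\bigl(x,[u,v]\bigr)\qquad\text{for every }x\in Z\setminus(u,v).
\end{equation}

For (i), the convex hull of $w$ and a disc of radius $\rho$ inside the triangle contains a disc of radius $g\rho$ centred
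on~$\ell_i$. The interior of this disc meets $R$.

In (ii) and (iii), the convex hull $C$ has points strictly on both sides of $\ell_i$. So the relative interior of the segment
$C\cap\ell_i$ is in the interior of~$C$. This settles (iii). It also settles (ii), unless the two points $u<v$ of $R$ are
consecutive and $C\cap\ell_i=[u,v]$.

In that remaining case, let $q$ and $q'$ be the two points of $U$, at distances $a>a'$ below~$\ell_i$. Let $b\geq g$ be the
distance from $w$ to $\ell_i$. Let $x\in Z$ be the point where the line $qq'$ meets $\ell_i$, and let $\xi$ be the signed
horizontal distance from that line to~$w$. The segments $qw$ and $q'w$ cross $\ell_i$ at the points
\[
  p=x+\frac{\xi a}{a+b}\qquad\text{and}\qquad p'=x+\frac{\xi a'}{a'+b},
\]
both of which lie in $[u,v]$. Since $a\leq 1$ and $a'+b\leq 1$,
\[
  v-u\geq\abs{p-p'}=\frac{b(a-a')}{a(a'+b)}\,\abs{p-x}\geq\kappa\dist\bigl(x,[u,v]\bigr).
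\]
By \eqref{eq:gap}, this forces $x\in(u,v)$. But then $q'$, which is strictly between $q$ and $x$, pierces the
triangle~$quv$.
\end{proof}

Label $R$ as in \Cref{claim:horton}, lift it using a very small $\eta$, and translate the lift vertically so that $s_i$ returns
to its original position. Then perturb the points other than $s_i$ slightly, to achieve general position and distinct heights.
The result is the layer~$Q_i$. By stability, \Cref{claim:row} holds with $Q_i$ in place of~$R$. By \Cref{lem:lift} with $M=4$ and
$k=0$, and stability again, $Q_i$ also pierces
\begin{enumerate}
\item[(iv)] any four points of $Q_i$ together with any point of $[0,1]^2$ at distance at least $2g$ from $\ell_i$,
\item[(v)] any seven points of $Q_i$.
\end{enumerate}
The points of every other layer are at distance more than $2g$ from $\ell_i$, so (iv) applies to them.

Put $P\eqdef Q_1\cup\dots\cup Q_m$, and suppose that a $7$-element set $X\subset P$ is not pierced by~$P$. By (v), it meets at
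least two layers. Let $Q_{i+1}$ be the highest of them, and fix $w\in X\cap Q_{i+1}$. By (iv), each layer contains at most three
points of~$X$. Let $A$ be the number of points of $X$ in $Q_i$, and let $B$ be the number in the layers below~$Q_i$. Then
$A+B\geq 4$ and $A\leq3$, so $B\geq 1$. Now (iii) gives $A\leq 2$, and (i) gives $B\leq 2$. Hence $A=B=2$, which
contradicts~(ii).

Thus $P\supset S$ has no hole with $7$ or more points, and $H(2)\leq 6$. The reverse inequality is the empty hexagon theorem.

\paragraph{Second stage in higher dimensions (proof of \texorpdfstring{\Cref{thm:upper}}{Theorem 2}).}
Here each layer has to be dense in a hyperplane, and so the layers are themselves built by stacking. The labels make this
recursion possible.

\begin{definition}
A $k$-labelled set $R\subset(0,1)^j$ is \emph{$\veps$-dense} if, for every $x\in[0,1]^j$ and every dyadic box
$\beta\subset[0,1)^k$ of volume at least $\veps$, some point of $R$ with label in $\beta$ is at distance less than $\veps$
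from~$x$.
\end{definition}

The recursion starts from the following theorem of Bukh and Chao, which we quote in the form given in
\cite[Section~1]{bch}.

\begin{theorem}[\cite{almostnets}]\label{thm:nets}
Let $d\geq2$. For every positive integer $n$ there are a number $0<T\leq 900d\log(2d)$ and a set of $2^nT$ points in $[0,1)^d$
such that every dyadic box of volume $2^{-n}$ contains between $2T/3$ and $4T/3$ of the points.
\end{theorem}

Fix $d\geq 2$, and define
\[
  M_1\eqdef\bigl\lceil 2^{d+1}\cdot 900d\log(2d)\bigr\rceil,\qquad M_{j+1}\eqdef 2M_j+j .
\]
We prove the following statement by induction on $j=1,\dotsc,d$.
\begin{itemize}
\item[$(\ast_j)$] For every $\veps\in(0,1)$ there is a $(d-j)$-labelled set in $(0,1)^j$ that is in general position,
$\veps$-dense and $M_j$-closed.
\end{itemize}

\begin{claim}\label{claim:base}
The statement $(\ast_1)$ is true.
\end{claim}
\begin{proof}
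Put $k\eqdef d-1$, and take the set from \Cref{thm:nets} with $n$ large. Move each point within its dyadic cube of side
$2^{-n}$, so that all the coordinates become positive and distinct. Let $R$ be the set of first coordinates, labelled by the
other $k$ coordinates. Every dyadic box of volume at least $2^{-n}$ contains a point, so $R$ is $\veps$-dense if $n$ is large
enough.

A dyadic box of volume at most $2^{k-n}$ contains at most $2^k\cdot 4T/3<M_1/2$ points. Suppose $X\subset R$ consists of $M_1$
points with labels in $\beta$, and let $\beta'$ be a child of~$\beta$. Then $\vol(\beta)>2^{k-n}$, so we can partition $[0,1)$ into
dyadic intervals $I$ with $\vol(I\times\beta)=2^{k-n}$. The set $X$ meets at least three of these intervals. Let $I$ be the
middle one among three of them. The box $I\times\beta'$ has volume $2^{-n}$, and hence contains a point. The first coordinate
of that point pierces~$X$.
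\end{proof}

Assume $(\ast_j)$ for some $j<d$, and put $k\eqdef d-j-1$. Fix $\veps\in(0,1)$ and an integer $L\geq 4/\veps$, and put
$g\eqdef 1/(2L)$. We construct $k$-labelled layers $Q_1,\dotsc,Q_{L-1}\subset(0,1)^{j+1}$ one after another. The heights in
$Q_i$ will differ from $i/L$ by less than~$g$. Consequently, the heights in all the other layers will differ from $i/L$ by more
than~$g$.

Suppose that $U\eqdef Q_1\cup\dots\cup Q_{i-1}$ has been constructed, and that it is a $k$-labelled set in general position.
Choose a positive $\delta_i<g$ so small that
\begin{enumerate}
\item[(D1)] every simplex with $j+2$ vertices in $U$ contains a ball of radius $4L\delta_i$, and
\item[(D2)] every child of a dyadic box containing the labels of two points of $U$ has volume at least~$\delta_i$.
\end{enumerate}
We can satisfy (D2) because $U$ is finite, and its labels are distinct in each coordinate.

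By $(\ast_j)$ there is a $\delta_i$-dense and $M_j$-closed $(k+1)$-labelled set in $(0,1)^j$. Lift it, taking $\eta$ so small
that \Cref{lem:lift} applies and all heights are less than~$\delta_i$. Translate the lift upward by $i/L$, and call the result~$Q_i$.
It has the following properties.
\begin{enumerate}
\item[(Q1)] For every point $c\in[0,1]^{j+1}$ of height $i/L$ and every dyadic box $\beta'\subset[0,1)^k$ of volume at least
$\delta_i$, some point of $Q_i$ with label in $\beta'$ is at distance less than $2\delta_i$ from~$c$.
\item[(Q2)] The conclusions of \Cref{lem:lift} hold for $Q_i$ with $M=M_j$, where in part (a) the point $w$ ranges over the
points of $[0,1]^{j+1}$ whose height differs from $i/L$ by at least~$g$.
\end{enumerate}
Indeed, (Q1) follows by applying the density to the box $\beta'\times[0,1)$.

By stability, we may perturb the points of $Q_i$ so that $U\cup Q_i$ is in general position. We may also make the labels of
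$U\cup Q_i$ distinct in each coordinate. To do so, choose $s$ such that $2^{-s}<\delta_i$, and such that any two labels of $Q_i$
differ, in every coordinate, within the first $s$ digits. Then alter only the later digits of the labels of $Q_i$. This does not affect
(Q1) or (Q2), which concern only boxes whose sides have length at least~$2^{-s}$.

\begin{claim}\label{claim:step}
The set $Q\eqdef Q_1\cup\dots\cup Q_{L-1}$ is $\veps$-dense and $M_{j+1}$-closed.
\end{claim}
\begin{proof}
Every number in $[0,1]$ is within $1/L$ of some $i/L$ with $1\leq i\leq L-1$. Since $1/L+2\delta_i<\veps$, the density follows
from~(Q1).

Let $X\subset Q$ consist of $M_{j+1}=2M_j+j$ points with labels in $\beta$, and let $\beta'$ be a child of~$\beta$. Let $Q_{i+1}$
be the highest layer that meets $X$, and put $Q_0\eqdef\emptyset$.

Suppose first that at least $j+2$ points of $X$ lie in the layers below~$Q_i$. By (D1), their convex hull contains a ball of
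radius $4L\delta_i$, whose centre has height less than $i/L$. Pick $w\in X\cap Q_{i+1}$, and note that its height exceeds
$i/L+g$. The homothety with centre $w$ that moves the centre of the ball to height $i/L$ has ratio between $g$ and~$1$. So
$\conv X$ contains a ball of radius $4L\delta_i g=2\delta_i$ whose centre has height~$i/L$. By (D2) we have
$\vol(\beta')\geq\delta_i$. Hence (Q1) provides a point of $Q_i$ with label in $\beta'$ that pierces~$X$.

Otherwise, at least $M_{j+1}-(j+1)=2M_j-1$ points of $X$ lie in $Q_i\cup Q_{i+1}$. If they all lie in $Q_{i+1}$, we apply
part (b) of (Q2) to that layer. If not, then $X$ meets both layers, and one of them contains at least $M_j$ points of~$X$. We apply
part (a) of (Q2) to that layer, taking $w$ from the other one. In either case $X$ is pierced by a point with label
in~$\beta'$.
\end{proof}

This proves $(\ast_{j+1})$, and so $(\ast_d)$ holds. In other words, there are arbitrarily dense finite subsets of $(0,1)^d$ that pierce
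all their $M_d$-element subsets.

We finish as Conlon and Lim do. Let $S$ be a finite set in general position, scaled to lie in $(0,1)^d$. Take $Q$ from
$(\ast_d)$, so dense that it pierces every $(d+1)$-element subset of~$S$. By stability we may perturb $Q$ so that $S\cup Q$ is in
general position. Any $M_d+d$ points of $S\cup Q$ include either $d+1$ points of $S$ or $M_d$ points of $Q$, and so are
pierced. The recurrence for $M_j$ says that $M_j+j+1$ doubles at each step. Therefore
\[
  H(d)<M_d+d+1=2^{d-1}(M_1+2)=O(4^d d\log d).
\]

\section{Problems and remarks}
\begin{itemize}
\item By \Cref{thm:plane}, every planar configuration in general position occurs inside a set with no empty convex heptagon.
So the absence of such holes excludes no subconfiguration. It may still force some: it is conjectured in \cite{bch} that
large planar sets with no large holes contain large Horton sets.

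\item We have shown that $H(2)=h(2)$, and our upper bound on $H(d)$ has the same order as the bound of \cite{bch} on $h(d)$.
Is $H(d)=h(d)$ for every~$d$?

\item General position plays no role in \Cref{thm:lower}. Without it, the constant $2$ is best possible, since a hole in a
lattice has at most $2^d$ points \cite{doignon}. Our construction loses a factor of $2$ per dimension in \Cref{claim:step},
when it chooses between two layers. It loses another factor of $2$ per dimension in \Cref{claim:base}, because a child is smaller
than its parent. By \Cref{thm:lower}, only the second loss might be avoidable.

\item The densities of our layers grow very fast, and so the ratio of the largest to the smallest distance in our sets is
enormous. Conlon and Lim prove their bound of $d^{O(d^3)}$ for small perturbations of the grid $\{1,\dotsc,n\}^d$. We do not know
whether an exponential bound holds for such perturbations.

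\item The number of points that we add depends on how close $S$ is to being degenerate. Do polynomially many points, in terms of
$\abs S$, suffice in \Cref{thm:plane}?
\end{itemize}

\end{document}
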